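\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{maincor}[main]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Reflection groups in almost non-negative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the rigidity and splitting theorems of Fang and Grove for reflection groups, in their smooth form, from non-negative curvature to manifolds with $\sec\ge-1$ whose orbit space has diameter at most $\varepsilon(n)$. The universal cover is equivariantly diffeomorphic to a product of a euclidean space, standard spheres and an iterated open book. We also find the optimal Margulis constant for reflections. It is independent of the dimension and is determined by $E_{10}$.
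\end{abstract}

\maketitle

The reflection groups of spheres and euclidean spaces have been known since Coxeter. Following the positively curved case in \cite{FGT}, Fang and Grove \cite{FG} showed that only one new phenomenon occurs when the curvature is variable but non-negative. Namely, the universal cover of a manifold with a co-compact reflection group splits into a euclidean space, spheres, an \emph{iterated open book} and a factor with trivial action. Hyperbolic space, on the other hand, carries a great variety of reflection groups. Our purpose is to show that a definite gap separates the two situations.

\smallskip

Manifolds are connected and complete. As in \cite{FG}, a \emph{reflection} is an isometric involution with a fixed point component of codimension one, a \emph{mirror}. A \emph{reflection group} $\W$ of $M^n$ is a discrete isometry group generated by reflections. The reflections among the lifts of its elements generate a reflection group $\hat\W$ of the universal cover $\tilde M$. Our hypothesis is
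\begin{equation}\tag{$*$}\label{star}
\sec M\ge-1,\qquad \diam(M/\W)\le\varepsilon(n):=c_0^{\,n}/(2n)!,
\end{equation}
where $c_0>0$ is a computable universal constant. After scaling, it holds for every co-compact reflection group in non-negative curvature. No volume bound or upper curvature bound is imposed.

Since \eqref{star} allows small invariant perturbations of the metric, the conclusions must be smooth rather than isometric. Accordingly, we call the action \emph{indecomposable} if $(\tilde M,\hat\W)$ is not equivariantly diffeomorphic to a product of two actions on manifolds of positive dimension. The following \emph{Rigidity Theorem} extends \cite[Theorem A]{FG}.

\begin{main}\label{A}
Let $(M^n,\W)$ be indecomposable and satisfy \eqref{star}. If the mirrors have no common point, then $M$ is equivariantly diffeomorphic to $\Sph^n$, $\mathbb{RP}^n$, $\R^n$ or a flat torus $\mathbb T^n$, with $\W$ acting by isometries of the constant curvature metric.
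\end{main}

One more building block is needed in general.

\smallskip
{\sc Model Examples}. Let $P$ be a manifold with corners whose faces $E_1,\dots,E_m$, $m\ge0$, have a common point. Let $u_a\ge0$ be a \emph{defining function} for $E_a$: it is smooth, has zero set $E_a$, and $du_a\ne0$ there. Given irreducible finite reflection groups $\W_a$ of euclidean vector spaces $V_a$, put
\[
\Theta(P)=\{(y,z)\in P\times V_1\times\dots\times V_m:\ |z_a|^2=u_a(y)\text{ for all }a\}.
\]
This is a smooth manifold without boundary, on which $\prod\W_a$ acts with all mirrors meeting. It is the \emph{iterated open book} with \emph{page} $P$. The fiber products of sphere bundles in \cite{FG} are of this form.

\smallskip
By a \emph{stratum} of a chamber we mean an intersection of faces. Our main result is the following \emph{Splitting Theorem}, which extends \cite[Theorem C]{FG}.

\begin{main}\label{B}
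If $(M^n,\W)$ satisfies \eqref{star}, then there is an equivariant diffeomorphism
\[
\tilde M\cong\R^k\times\prod_{i=1}^{\ell}\Sph^{k_i}\times\Theta(P),\qquad
\hat\W=\hat\W_0\times\prod_{i=1}^\ell\hat\W_i\times\hat\W_\Theta .
\]
Here $\hat\W_0$ is a co-compact euclidean reflection group, $\hat\W_i$ is a finite linear reflection group of rank $k_i+1\ge3$, and $\hat\W_\Theta$ acts as in the model examples. Factors may be absent. The page $P$ is a right angled stratum of the chamber, and $\Theta(P)$ is realized as a totally geodesic submanifold of $\tilde M$.

If $M$ is simply connected, then $P$ and $\Theta(P)/\hat\W_\Theta$ have intrinsic diameter at most $R^n\diam(M/\W)$, where $R$ is universal.
\end{main}

For the group alone we obtain a sharp result, which needs no co-compactness. The generalized Margulis lemma \cite{FY,KPT} applies to arbitrary isometries, with a constant depending on $n$. For reflections we have:

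\begin{main}\label{C}
Let $\W$ be any reflection group of a manifold $M$ with $\sec\ge-1$, let $x\in M$, and put
\[
r_0=\operatorname{arsinh}\frac1{\sqrt{2480}}=0.0200\ldots
\]
The reflections in $\W$ having a mirror at distance less than $r_0$ from $x$ generate a quotient of a product of finite and affine Coxeter groups, hence a virtually abelian group. The constant is optimal in every dimension $n\ge9$.
\end{main}

The extremal group is $E_{10}$, which is also extremal in McMullen's theorem on spectral radii in Coxeter groups \cite{Mc}. Finally, we record a \emph{Group Structure Theorem}.

\begin{maincor}\label{D}
The groups $\W$ occurring under \eqref{star} are exactly the co-compact reflection groups of non-negatively curved manifolds. Moreover, if $\sec M^n\ge0$ and $\W$ is not assumed co-compact, then $\hat\W$ is still a product of finite and affine Coxeter groups, of total rank at most $2n$.
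\end{maincor}

One conclusion of \cite{FG} is not recovered. In non-negative curvature the pages can be taken to be fiber products of disc bundles \cite[Theorem B]{FG}. For a single reflection, the analogue under \eqref{star} would be a soul theorem for almost non-negatively curved manifolds with totally geodesic boundary. We leave this open, as well as the question whether $\varepsilon(n)$ can be independent of $n$.

\smallskip
The proofs in \cite{FG} rest on the soul construction and on W\"orner's splitting theorem \cite{Wo}, both of which require non-negative curvature. Almost non-negatively curved orbit spaces of dimension two were studied in \cite{GWY}. Here we use no limit spaces. We show that the distance functions to the faces obey the inequality satisfied by the Gram matrix of an acute angled hyperbolic polyhedron. Critical point theory in the spirit of Grove and Shiohama \cite{GS} then exhibits the chamber as an iterated \emph{wedge}, in the sense familiar from polytopes \cite{KW}. The decisive step, Lemma \ref{lowest}, is to work with a face of least height.

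Section 1 contains the Gram inequality, and Section 2 bounds the diameter of a face, which makes induction possible. Wedges and open books are treated in Section 3, and the chamber is determined in Section 4. Theorem \ref{C} is proved in Section 5, and the other results in Section 6.

\section{Preliminaries and the Gram inequality}

We recall the following facts about a reflection group of a simply connected manifold \cite{Da1,AKLM}. Each reflection has a single mirror. A \emph{chamber} $C$, the closure of a component of the complement of the mirrors, is a manifold with corners and a strict fundamental domain. The reflections $r_i$ in its faces $F_i$, $i\in I$, form a Coxeter system. The isotropy group of $x\in C$ is generated by the $r_i$ with $x\in F_i$. If $F_i$ and $F_j$ meet, they do so at angle $\pi/m_{ij}$, where $m_{ij}$ is the order of $r_ir_j$.

Given $(M,\W)$, let $\G$ be the group of all lifts of elements of $\W$ to $\tilde M$. Throughout, $C$ is a chamber of $\hat\W$, $\Gamma$ is its stabilizer in $\G$, and $\Gamma_0\subset\Gamma$ is the subgroup preserving each face. Since reflections lift to reflections,
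\[
\G=\hat\W\rtimes\Gamma=\hat\W\cdot\pi_1(M),\qquad C/\Gamma=M/\W .
\]

A face of $C$ need not be the chamber of a reflection group, so we use a wider class. A \emph{convex chamber} is a connected, metrically complete Riemannian manifold with corners $Q$, locally cut out of a Riemannian manifold by totally geodesic hypersurfaces whose inward unit normals are linearly independent and satisfy $\ip{\nu_i}{\nu_j}\le0$. Its faces $F_i$ may be disconnected, but different hypersurfaces through a point belong to different faces. We write $F_A=\bigcap_{i\in A}F_i$. A connected face is again a convex chamber.

By local convexity, any two points of $Q$ are joined by a minimal geodesic, or \emph{segment}. A geodesic with initial vector in the tangent cone $T_xQ$ stays in $Q$ for a short time, and a geodesic in $Q$ tangent to a face lies in that face. The angle condition shows that
\begin{equation}\label{proj}
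w\mapsto w^\top=w-\ip w{\nu_i}\nu_i\quad\text{maps }T_xQ\text{ to }T_xF_i,
\end{equation}
and takes interior vectors to interior vectors. Hence a segment from $x$ to $F_i$ is perpendicular to $F_i$, and it ends in the interior of $F_i$ if $x$ is an interior point of $Q$.

Assume $\sec Q\ge-1$, and for each nonempty face put
\[
d_i=\operatorname{dist}(\cdot,F_i),\qquad s_i=\sinh d_i .
\]
These functions are smooth near $F_i$. Hessian comparison gives $(s_i\circ\gamma)''\le s_i\circ\gamma$, in the support sense, along unit speed geodesics $\gamma$ in the interior. By approximation this holds along all geodesics of $Q$.

For $x\notin F_i$, let $\Xi_i(x)$ be the convex hull of the vectors $-\cosh d_i(x)\,v$, where $v$ is the initial direction of a segment from $x$ to $F_i$. For $x\in F_i$, let $\Xi_i(x)=\{\nu_i\}$. These sets depend upper semicontinuously on $x$. By first variation and Sturm comparison, for $\xi_i\in\Xi_i(x)$ and any geodesic $\gamma$ from $x$,
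\begin{equation}\label{conc}
s_i(\gamma(t))\le s_i(x)\cosh t+\ip{\xi_i}{\gamma'(0)}\sinh t .
\end{equation}

Let $\mu_{ij}\ge0$ be the infimum of $-\ip{\nu_i}{\nu_j}$ on $F_i\cap F_j$, with $\mu_{ij}=1$ if the faces are disjoint. For $Q=C$ we have $\mu_{ij}\ge\cos(\pi/m_{ij})$.

\begin{lem}[Gram inequality]\label{gram}
If $i\neq j$, $\xi_i\in\Xi_i(x)$ and $\xi_j\in\Xi_j(x)$, then
\[
\ip{\xi_i}{\xi_j}\le s_i(x)s_j(x)-\mu_{ij}.
\]
\end{lem}

\begin{proof}
Put $q=\ip{\xi_i}{\xi_j}-s_i(x)s_j(x)$. By linearity we may assume $\xi_i=\cosh l\,\gamma'(l)$, where $\gamma:[0,l]\to Q$ is a segment from $F_i$ to $x$. We may also assume $q>-1$. For $f=s_j\circ\gamma$, the function $f'\cosh t-f\sinh t$ is non-increasing. By \eqref{conc}, we have $\ip{\xi_j}{\gamma'(l)}\le f'_-(l)$, and $f'_+(0)\le\ip{\nu_i}{\xi}$ for all $\xi\in\Xi_j(x_1)$, where $x_1=\gamma(0)$. Thus
\[
q\le\ip{\nu_i}{\xi}\qquad\text{for all }\xi\in\Xi_j(x_1).
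\]
(If $l=0$, this holds for some extreme point $\xi$, which is all we need.)

Now follow a segment from $x_1$ to $x_2\in F_j$, then one to $x_3\in F_i$, and so on, applying this inequality each time. If we arrive in $F_i\cap F_j$, we are done. Otherwise let $l_m=|x_mx_{m+1}|$, and let $\theta_m$ be the angle between this segment and the normal of the face it leaves. We obtain $q\le-\cosh l_m\cos\theta_m$ for all $m$. In particular $0\le-q<1$, and \eqref{conc} gives
\[
\sinh l_{m+1}\le\cos\theta_m\sinh l_m\le(-q)\sinh l_m .
\]
So $x_m$ converges to a point $z\in F_i\cap F_j$. Both distance functions are smooth near $z$, and in the limit $q\le\ip{\nu_i}{\nu_j}(z)\le-\mu_{ij}$.
\end{proof}

\begin{lem}[Number of faces]\label{count}
If $\sec M\ge-1$, at most $2n$ faces of $C$ come within $1/(10n)$ of a given point. If moreover $D=\diam(M/\W)\le1/(100n^2)$, then $C$ has at most $2n$ faces and $\diam(C/\Gamma_0)\le2(2n)!\,D$.
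\end{lem}

\begin{proof}
If the first claim fails, Lemma \ref{gram} gives $N=2n+1$ unit vectors in $\R^n$ with mutual inner products at most $\eta=1/(100n^2)$. Let $H$ be their Gram matrix and $U$ the matrix with all entries $1$. The matrix $\mathrm{Id}+\eta U-H$ has non-negative entries and largest eigenvalue at most $1+\eta N$. By Perron--Frobenius its smallest eigenvalue is at least $-1-\eta N$. Hence the eigenvalues of $H$ are at most $2+2\eta N$. Taking the trace gives $N\le n(2+2\eta N)$, which is false.

Fix $x$, and let $I(r)$ be the set of faces within distance $r$ of $x$. By the first claim, $I(r)=I(r+3D)$ for some $r\in[D,6nD]$. The group $\Gamma$ is generated by elements moving $x$ at most $3D$, so it preserves $I(r)$. Every $\Gamma$-orbit of faces meets $I(D)$, and so $I(r)=I$. Finally, $C/\Gamma_0$ is covered by at most $(2n)!$ balls of radius $D$.
\end{proof}

\section{Diameter of the faces}

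A totally geodesic submanifold inherits the curvature bound, but in general not the diameter bound. For faces, a bound depending on $n$ follows from Fujioka's work on extremal subsets \cite{Fu}. We give a direct argument with a universal constant. The idea is that three distant sheets of a face cannot come close together.

\begin{lem}[Small faces]\label{small}
There is a universal $R\ge1$ with the following property. Let $Q$ be a convex chamber with $\sec\ge-1$, and let $\Lambda$ be a discrete group of isometries preserving a connected face $F$. If $\diam(Q/\Lambda)\le D\le1/R$, then $F/\Lambda$ has intrinsic diameter at most $RD$.
\end{lem}

\begin{proof}
Let $T$ be a large constant and $R=10T$. Rescale so that $D=1$ and $\sec\ge-R^{-2}$. Denote the intrinsic distance of $F$ by $\rho$. If the claim fails, the ends and the midpoint of a long segment in $F/\Lambda$ have mutual distances greater than $5T$. After lifting and perturbing them, we find interior points $y_1,y_2,y_3$ of $F$ and an interior point $x$ of $Q$ with
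\[
|xy_a|\le2,\qquad\rho(y_a,y_b)>5T\quad(a\ne b).
\]
Consider the non-negative $1$-Lipschitz functions
\[
f_a(p)=\min_{y\in F}\Big(|py|+\frac{\rho(y,y_a)^2}{2T}\Big).
\]
An \emph{$a$-direction} at $p$ is the initial direction $v$ of a segment from $p$ to a minimizer $y\ne p$. The derivative of $f_a$ in a direction $w$ is then at most $-\ip vw$. If $f_a(p)<5$, every minimizer satisfies $\rho(y,y_a)\le\sqrt{10T}$.

\smallskip
\emph{Step 1: $f_a''\le2/T$ along geodesics in $\{f_a<5\}$.}
It suffices to prove this in the support sense at an interior point $p$. Let $y$ be a minimizer. Let $u$ and $e$ be the directions at $y$ of segments to $p$ in $Q$ and to $y_a$ in $F$. By \eqref{proj}, the vector $u^\top+\rho(y,y_a)e/T$ is interior to $T_yF$. It must vanish, since otherwise moving $y$ along it would lower the minimum. So $y$ is an interior point of $F$, and
\begin{equation}\label{normal}
|u^\top|\le\sqrt{10/T}.
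\end{equation}
Given a unit vector $w$ at $p$, transport it to $y$ along the segment, and add a multiple of $u$ to obtain $w'\in T_yF$. Then $|w'|^2\le(1-10/T)^{-1}$. Move $p$ and $y$ along geodesics with velocities $w$ and $w'$. The component of the variation normal to the segment can be taken parallel, so the second variation of length is at most $5R^{-2}$. By Hessian comparison in $F$, the second summand of $f_a$ contributes at most $(1+o(1))/T$ as $T\to\infty$. This proves Step 1.

\smallskip
Let $z_a$ be a minimizer for $f_a$ at $x$, and let $b\ne a$. Then $|xz_a|\le2$, and $f_b\le4$ on any segment from $x$ to $z_a$.

\smallskip
\emph{Step 2: every $b$-direction $v$ at $z_a$ satisfies $\beta:=|v^\top|\le4/\sqrt T$.}
A point $y\in F$ with $\rho(y,z_a)\le T$ and $f_b(y)<5$ is too far from $y_b$ to be its own minimizer. Consider the set of $t\in[0,\beta T/2]$ for which there are $y\in F$ and a $b$-direction $v'$ at $y$ with
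\[
\rho(y,z_a)\le t,\qquad|v'^\top|\ge\beta-2t/T,\qquad f_b(y)\le4-\beta t+t^2/T .
\]
This set is closed and contains $0$. Suppose it contains $t<\beta T/2$, and follow the geodesic of $F$ in the direction of $v'^\top$. By Step 1, after a short time $\tau$ the left derivative of $f_b$ is at most $-|v'^\top|+2\tau/T$. Every $b$-direction there has tangential part of length at least $|v'^\top|-2\tau/T$, and all three conditions hold for $t+\tau$. Hence the set contains $\beta T/2$, and $0\le4-\beta^2T/4$.

\smallskip
Let $v_a$ be an $a$-direction at $x$, pointing to $z_a$. By \eqref{normal} and Step 2, both the reversed segment and the $b$-directions at $z_a$ are almost equal to the inward normal. So for large $T$ the initial slope of $f_b$ along the segment from $z_a$ to $x$ is at most $-0.9$. By Step 1 the final slope is at most $-0.8$. Therefore $\ip{v_a}{v_b}\le-0.8$ for all $a\ne b$, which contradicts $|v_1+v_2+v_3|^2\ge0$.
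\end{proof}

\section{Open book structures: Chambers as wedges}

Let $\cB$ be a partition of a finite set $I$ into \emph{blocks}. Let $P$ be a manifold with corners with faces $E_B$, $B\in\cB$, and defining functions $u_B$. Empty faces are allowed; then $u_B>0$. The associated \emph{wedge} is
\[
P(\cB)=\Big\{(y,t)\in P\times[0,\infty)^I:\ \sum_{i\in B}t_i=u_B(y)\text{ for all }B\Big\},
\]
with faces $F_i=\{t_i=0\}$. Rescaling $t$ shows that the choice of the $u_B$ is immaterial. The following properties are then immediate.

\begin{itemize}
\item[(W1)] $F_A\ne\emptyset$ if and only if $\bigcap_{B\subset A}E_B\ne\emptyset$. A block with $E_B=\emptyset$ splits off a simplex with $|B|$ vertices as a direct factor.
\item[(W2)] If $A$ contains no block, then $F_A$ is a wedge of $P$, and is connected if and only if $P$ is. If $A$ omits exactly one index from each block, then $F_A\cong P$.
\item[(W3)] A wedge of a wedge of $P$ is a wedge of $P$, with the blocks merged accordingly.
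\end{itemize}

In the next two results, $Q$ has finitely many faces $F_i$, $i\in I$, and $\cB$ is a partition of $I$. A discrete group $\Lambda$ acts properly and co-compactly on $Q$, permuting the faces and the blocks. Empty faces are ignored and carried along as blocks with one element. On a wedge, $\Lambda$ is to act through an action on $P$ and by permuting the $t_i$.

\begin{lem}[Recognition]\label{recog}
Let $Q$ be a manifold with corners, with defining functions $u_i$ permuted by $\Lambda$. Suppose that at every point
\begin{equation}\label{T}
\sum_{i\in I}c_i\,du_i=0\ \text{ and }\ \sum_{i\in B}c_iu_i=0\text{ for all }B\quad\Longrightarrow\quad c=0 .
\end{equation}
Then $Q$ is equivariantly diffeomorphic to $P(\cB)$, where $P\subset Q$ is the set on which the $u_i$ agree within each block.
\end{lem}

\begin{proof}
By \eqref{T}, $P$ is a manifold with corners, with defining functions $u_B=\sum_{i\in B}u_i$. Let $B(i)$ be the block of $i$. Also by \eqref{T}, for each $\tau\in\R^I$ the linear system
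\[
du_i(V)+\lambda_{B(i)}u_i=\tau_i,\qquad i\in I,
\]
is solvable at every point. Let $(V_\tau,\lambda_\tau)$ be the solution of least norm for an invariant metric. It is smooth, equivariant and linear in $\tau$.

For $\mu\in(0,\infty)^{\cB}$, write $\mu u$ and $\tau/\mu$ for the blockwise product and quotient. Consider the equations
\[
x'=V_{\tau/\mu}(x),\qquad(\log\mu)'=\lambda_{\tau/\mu}(x),
\]
with all data extended slightly beyond $\partial Q$. Along a solution $(\mu u(x))'=\tau$. Thus solutions lift straight segments in $[0,\infty)^I$, and such lifts stay in $Q$. Suppose the block sums are constant along the segment, parametrized on $[0,1]$. Then $|\tau_i|\le\mu_B\sum_{j\in B}u_j(x)$ for $i\in B$, so $\tau/\mu$ is bounded. By co-compactness the lift exists on all of $[0,1]$.

Given $(y,t)\in P(\cB)$, lift the segment from $u(y)$ to $t$ starting at $(y,1)$, and let $\Psi(y,t)\in Q$ be the first component of the end point. Conversely, given $x\in Q$, lift the segment from $u(x)$ to its blockwise average starting at $(x,1)$. The lift ends at some $(y,\mu)$ with $y\in P$, and we assign to $x$ the point $(y,u(x)/\mu)$. The equations are reversible, and are invariant under multiplying $\mu$ and $\tau$ blockwise by the same constants. So these two smooth equivariant maps are mutually inverse. They clearly match the faces.
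\end{proof}

If $Q$ is a convex chamber, we call $\cB$ \emph{regular} if for all $x\in Q$ and all $\xi_i\in\Xi_i(x)$,
\begin{equation}\label{reg}
\sum_{i\in I}c_i\xi_i=0\ \text{ and }\ \sum_{i\in B}c_is_i(x)=0\text{ for all }B\quad\Longrightarrow\quad c=0 .
\end{equation}

\begin{prop}[Wedge]\label{wedge}
If $\Lambda$ acts isometrically and $\cB$ is regular, then $Q$ is equivariantly diffeomorphic to a wedge $P(\cB)$.
\end{prop}

\begin{proof}
Smooth the $s_i$ by convolution in small corner charts, using kernels supported in the orthant, and leave $s_i$ unchanged in the charts meeting $F_i$. Patch with an invariant partition of unity. This gives equivariant defining functions $u_i^k$ converging uniformly to $s_i$. Almost everywhere $\nabla s_i\in\Xi_i$, and $\Xi_i$ is convex and upper semicontinuous. Hence, if $x_k\to x$, every limit of $\nabla u_i^k(x_k)$ lies in $\Xi_i(x)$. By co-compactness, \eqref{reg} implies \eqref{T} for large $k$.
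\end{proof}

\begin{lem}[Book chamber]\label{book}
The chamber of $\Theta(P)$ is diffeomorphic to $P(\cB)$, where the blocks are the sets of simple roots of the $\W_a$. This holds equivariantly for any proper co-compact action of a discrete group on $P$ preserving each $u_a$.
\end{lem}

\begin{proof}
The simple roots $\alpha_i(z_a)$ are defining functions on the chamber. Suppose $c$ satisfies the hypotheses of \eqref{T}, and let $w_a\in V_a$ be dual to the sum of the $c_i\alpha_i$ over the $a$th block. Then $w_a\perp z_a$, so $(0,w)$ is tangent to $\Theta(P)$. Evaluating $\sum c_i\,d\alpha_i$ on it gives $w=0$, hence $c=0$. By Lemma \ref{recog}, the chamber is a wedge of
\[
\{(y,r)\in P\times[0,\infty)^m:\ r_a^2=u_a(y)\}.
\]
This manifold is diffeomorphic to $P$. Indeed, for one face at a time, take an invariant collar with parameter $u_a$ which is tangent to the other faces, and reparametrize it by a function equal to $r^2$ near $0$.
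\end{proof}

To return from chambers to manifolds we need an equivariant form of a known principle, cf.\ \cite[\S17]{Da1} and \cite{Da2}. The smoothing argument is the one used in \cite{KT}.

\begin{lem}[Reconstruction]\label{lift}
Let $\W\rtimes\Lambda$ act properly, co-compactly and isometrically on $X$ and $X'$, with $X$ simply connected. Suppose $\W$ acts on both as a reflection group, with $\Lambda$-invariant chambers $C$ and $C'$ which are strict fundamental domains, and with the same reflections $r_i$ in their faces $F_i$ and $F_i'$. If there is a $\Lambda$-equivariant diffeomorphism $\varphi:C\to C'$ with $\varphi(F_i)=F_i'$, then $X$ and $X'$ are equivariantly diffeomorphic.
\end{lem}

\begin{proof}
Choose equivariant defining functions $u_i$, $u_i'$ which equal the distance functions near the faces. Write $u_i'\circ\varphi=e^{g_i}u_i$. The differentials of the defining functions vanishing at a point are independent. So a partition of unity gives an invariant time dependent vector field $Z_t$ on $C$ with
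\[
Z_t(e^{tg_i}u_i)=-g_ie^{tg_i}u_i\quad\text{near }F_i,\text{ for all }i .
\]
It is tangent to the faces. After composing $\varphi$ with its time one map, we have $u_i'\circ\varphi=u_i$ near $F_i$.

Extend $\varphi$ to the equivariant homeomorphism $\Phi(wx)=w\varphi(x)$. Let $x\in C$ lie exactly in the faces indexed by $A$. The differentials of $\Phi$ at $x$ from the adjacent chambers are $w\,d\varphi\,w^{-1}$, $w\in\W_x$. They all restrict to the same isomorphism on the tangent space of $F_A$. They also induce the same isomorphism on the quotient by this space, because $d\varphi$ induces the map $\nu_i\mapsto\nu_i'$, $i\in A$, which is $\W_x$-equivariant. Hence all their convex combinations are invertible.

Now mollify $\Phi$ using the Riemannian center of mass \cite{Ka}. The resulting smooth maps are equivariant, and their differentials approach the convex hulls just described. By co-compactness, for a small radius we obtain a local diffeomorphism. It is a covering, since the pulled back metric is invariant and therefore complete. As $X'$ is homeomorphic to $X$, it is simply connected, and the covering is a diffeomorphism.
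\end{proof}

\section{Smooth rigidity: Faces without a common point}

We now find regular partitions. Let $\sec Q\ge-1$, and suppose that $c\neq0$ violates \eqref{reg} at $x$. Write $c=c^+-c^-$ for its positive and negative parts, and put
\[
z=\sum c_i^+\xi_i=\sum c_i^-\xi_i,\qquad\sigma=\sum c_i^+s_i(x)=\sum c_i^-s_i(x).
\]
If $\sigma=0$, then $c$ is a relation between the normals at $x$, which is impossible. Pairing the two expressions for $z$ and using Lemma \ref{gram}, we get
\begin{equation}\label{crit}
\sigma>0,\qquad|z|\le\sigma .
\end{equation}

Assume \eqref{star} from now on. By Lemma \ref{count}, $C$ has at most $2n$ faces and $\diam(C/\Gamma_0)\le D_0:=2c_0^n$. In particular all $d_i\le D_0$. We fix $c_0$ so small that Lemma \ref{count} applies and, for all $n$,
\begin{equation}\label{const}
D_0<r_0,\qquad 2n\,9^n\sinh D_0<1,\qquad R^nD_0\le\min\{1/R,\,1/(10n)\}.
\end{equation}

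\begin{lem}[Irreducible factors]\label{irred}
The partition of the faces of $C$ into the components of the Coxeter diagram is regular.
\end{lem}

\begin{proof}
Suppose $c\ne0$ violates \eqref{reg}. For each $j$, \eqref{crit} and Lemma \ref{gram} give
\[
-\sigma\cosh d_j\le\ip z{\xi_j}\le c_j^+\cosh^2d_j+\sigma s_j-\sum_{i\ne j}\mu_{ij}c_i^+ .
\]
If $i$ and $j$ are adjacent in the diagram, then $\mu_{ij}\ge1/2$, and hence $c_i^+\le3(c_j^++\sigma)$. A block on which the $s_i(x)$ do not all vanish contains an index with $c_j^+=0$. Following paths in the diagram from that index, we find $c_i^+\le9^n\sigma$ on the whole block. Thus $\sigma\le2n\,9^n\sigma\sinh D_0$, contradicting \eqref{const}.
\end{proof}

For right angles the Gram inequality gives no such strictness. The next lemma takes the place of W\"orner's theorem.

\begin{lem}[Lowest face]\label{lowest}
Let $Q$ be a right angled convex chamber with $\dim Q\le n$ and $\sec\ge-1$. Let $\Lambda$ be a discrete group of isometries preserving each face, with $\diam(Q/\Lambda)\le D\le1/(10n)$. Let $J$ be a minimal set of nonempty faces with $F_J=\emptyset$. Then $J$ contains two indices $0,1$ such that the partition into $\{0,1\}$ and singletons is regular.
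\end{lem}

\begin{proof}
Put $h_i=\max s_i$, and choose $0\in J$ with $h_0\le h_j$ for all $j\in J$. The stratum $X=F_{J-\{0\}}$ is nonempty and disjoint from $F_0$. Let $p\in X$ minimize $d_0$ on $X$, and let $v$ be the direction of a segment from $p$ to $F_0$. The component of $v$ tangent to $X$ lies in the cone $T_pX$, so it vanishes by minimality. Hence
\[
v=\sum_{j\in J-\{0\}}a_j\nu_j,\qquad a_j\ge0,\qquad\sum a_j^2=1 .
\]
Choose $1\in J-\{0\}$ with $a_1\ge1/\sqrt n$.

Apply \eqref{conc} at $p$ to the terms of $s_0+\cosh d_0(p)\sum a_js_j$. The first order terms cancel. This function is $\Lambda$-invariant, and every orbit comes within $D$ of $p$. Therefore
\begin{equation}\label{linear}
s_0+s_1/\sqrt n\le h_0\cosh D\qquad\text{on }Q .
\end{equation}

Suppose $c\ne0$ violates \eqref{reg} at $x$. Then $c_js_j(x)=0$ for $j\ne0,1$, so
\[
\sigma=|c_0|s_0(x)=|c_1|s_1(x)>0 .
\]
By \eqref{conc} and \eqref{crit}, both functions $\sum c_i^\pm s_i$ are bounded on $Q$ by $\sigma e^D$. It follows that $s_i(x)\ge e^{-D}h_i\ge e^{-D}h_0$ for $i=0,1$. Now \eqref{linear} yields $1+1/\sqrt n\le e^D\cosh D$, which is false.
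\end{proof}

\begin{thm}[Chamber structure]\label{chamber}
The chamber $C$ is $\Gamma_0$-equivariantly diffeomorphic to a wedge $P(\cB)$, where $P$ is a connected right angled stratum of $C$ whose nonempty faces have a common point. Each block is a union of components of the Coxeter diagram, and a block with $E_B\ne\emptyset$ is a single component. If $A$ contains no block, then $\diam(F_A/\Gamma_0)\le R^n\diam(C/\Gamma_0)$.
\end{thm}

\begin{proof}
Whenever $C$ is a wedge and $A$ contains no block, all strata $F_{A'}$ with $A'\subset A$ are connected by (W2), and $|A|\le n$. The diameter bound for $F_A$ then follows by applying Lemma \ref{small} repeatedly, as \eqref{const} permits.

By Lemma \ref{irred} and Proposition \ref{wedge}, $C$ is a wedge whose blocks are the components of the diagram. By (W2) it is a wedge of $Q=F_A$, where $A$ omits one index from each component. Normals belonging to different components are orthogonal, so $Q$ is right angled.

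If the nonempty faces of $Q$ have no common point, apply Lemma \ref{lowest} to a minimal set $J$ of them with empty intersection. By Proposition \ref{wedge} and (W2), $Q$ is a wedge of its face $F_0$, which is connected and right angled. By (W3), so is $C$, with two blocks merged. Replace $Q$ by $F_0$ and repeat. The dimension drops each time, so we arrive at a stratum $P$ as required.

Each intermediate $Q$ is a wedge of $P$. By (W1), its minimal sets of faces with empty intersection are precisely its blocks with $E_B=\emptyset$. So merging took place only inside such blocks.
\end{proof}

\section{The Margulis constant for reflections}

For a Coxeter diagram let $K=(-\cos(\pi/m_{ij}))$ be its cosine matrix. It is positive semidefinite exactly when the group is a product of finite and affine groups \cite{Hu}.

\begin{lem}\label{e10}
If $K$ is finite and not positive semidefinite, there is a vector $a\ne0$ with non-negative entries such that
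\[
a^{t}Ka\le-\frac1{2480}\Big(\sum a_i\Big)^2 .
\]
\end{lem}

\begin{proof}
Pass to a minimal subdiagram which is not positive semidefinite. It is connected. It is also nondegenerate, since adding a kernel vector to a negative vector could otherwise make one coordinate vanish. Hence it is one of the hyperbolic diagrams classified in \cite[\S\S6.8--6.9]{Hu}, and has at most $10$ nodes.

Suppose first that it contains a connected affine subdiagram $\Sigma$, with positive null vector $\delta$. Choose adjacent nodes $u\in\Sigma$ and $v\notin\Sigma$, and put $h=\sum\delta_i/\delta_u$. Since $K_{uv}\le-1/2$, the vector $a=\delta+\frac12\delta_ue_v$ satisfies
\[
a^tKa\le-\frac{\delta_u^2}4=-\frac{(\sum a_i)^2}{(2h+1)^2}.
\]
For the affine diagrams with at most $9$ nodes, $h\le18$, except when $\Sigma=\tilde E_8$ and $u$ is the affine node. In that case $K$ is entrywise at most the matrix $K_0$ of $E_{10}$ on $\Sigma\cup\{v\}$. Take
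\[
a=(30,61,93,126,160,195,231,153,76;\,115),
\]
listed along the chain starting at $v$, the last node being attached to the seventh. Then $2K_0a=-(1,\dots,1)$ and $\sum a_i=1240$. Thus $a^tKa\le-620=-1240^2/2480$.

Otherwise the diagram is compact hyperbolic, with at most $5$ nodes. Let $\alpha$ be the largest eigenvalue of $2(\mathrm{Id}-K)$. If the diagram is a cycle, it has a label at least $4$, and the test vector $(1,\dots,1)$ gives $\alpha>2.1$. Each remaining diagram is in the following table, or arises from one there by increasing labels, which increases $\alpha$.
\[
\begin{array}{c|ccccc}
&[7,3]&[5,4],\ [5,3^{1,1}]&[3,5,3]&[5,3,4],\ [5,3,3^{1,1}]&[5,3,3,3]\\ \hline
\alpha^2>&4.24&4.61&4.39&4.43&4.09
\end{array}
\]
In all cases $\alpha>2.02$. The Perron vector therefore satisfies $a^tKa\le-|a|^2/100\le-(\sum a_i)^2/500$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
The reflections in question lift to reflections with mirrors at distance less than $r_0$ from a fixed lift of $x$. So we may assume that $M$ is simply connected and $x\in C$. Let $I_0$ be the finite set of $i$ with $d_i(x)<r_0$.

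Join $x$ to a mirror $H$ by a path of length less than $r_0$ in general position. It passes through chambers $r_{i_1}\cdots r_{i_j}C$, $j<k$, and ends on $r_{i_1}\cdots r_{i_{k-1}}F_{i_k}$. Folding the path into $C$ shows that all $i_j\in I_0$. Hence the group in the theorem is the Coxeter group generated by the $r_i$, $i\in I_0$.

Let $K$ be its cosine matrix, and choose $\xi_i\in\Xi_i(x)$. We have $|\xi_i|^2\le1+s_i(x)^2$. So for $a\ne0$ with non-negative entries, Lemma \ref{gram} gives
\[
0\le\Big|\sum a_i\xi_i\Big|^2\le a^tKa+\Big(\sum a_is_i(x)\Big)^2<a^tKa+\frac1{2480}\Big(\sum a_i\Big)^2 .
\]
By Lemma \ref{e10}, $K$ is positive semidefinite.

For optimality, let $e_i\in\R^{9,1}$ be the unit normals of the $E_{10}$ simplex in $\mathbb H^9$, and let $a$ be the vector displayed in the proof of Lemma \ref{e10}. Then $\sum a_ie_i$ has square $-620$ and inner product $-1/2$ with each $e_i$. It defines a point whose distance $d$ to each of the ten mirrors satisfies $\sinh d=1/(2\sqrt{620})$, that is, $d=r_0$. The ten reflections generate a lattice, which is not virtually abelian. The action extends to $\mathbb H^n$ for $n\ge9$.
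\end{proof}

\section{Splitting of the universal cover and of the group}

\begin{proof}[Proof of Theorem \ref{B}]
All faces of $C$ are within $D_0<r_0$ of any point of $C$. By the preceding proof, $\hat\W$ is a product of finite and affine Coxeter groups. With the blocks of Theorem \ref{chamber} we have $\hat\W=\prod_B\hat\W_B$.

Let $B$ be a block with $E_B=\emptyset$. By (W1), every proper subset of $B$ consists of faces with a common point, and so generates a finite group. Hence $\hat\W_B$ is either finite or irreducible affine. Accordingly it acts on $X_B=\Sph^{|B|-1}$ or $X_B=\R^{|B|-1}$, with a simplex as chamber. The remaining blocks define irreducible finite groups, and with $P$ they define an open book $\Theta(P)$.

The group $\hat\W\times\Gamma_0$ acts properly and co-compactly on $\prod X_B\times\Theta(P)$, with $\Gamma_0$ acting through $P$. By (W1) and Lemma \ref{book}, the chamber of this action is $P(\cB)\cong C$. Choosing an invariant metric and applying Lemma \ref{lift}, we obtain the splitting. No circle occurs, since $\tilde M$ is simply connected.

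Let $A$ consist of all but one index from each block with $E_B=\emptyset$. A copy of $\Theta(P)$ is a fixed point component of the group generated by the $r_i$, $i\in A$. It is therefore totally geodesic, and its chamber is $F_A$. If $M$ is simply connected, then $\Gamma$ is trivial, and the diameter bounds are those of Theorem \ref{chamber}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Every mirror of $M$ is the image of a mirror of $\tilde M$. So $\hat\W$ has no fixed point, and some factor $X_B$ is present. By indecomposability it is the only factor. Thus $C$ is a simplex, and $(\tilde M,\hat\W)$ is a standard action on $\Sph^n$, $n\ge2$, or an irreducible one on $\R^n$. We must still linearize $\G$ and identify $\pi=\pi_1(M)$.

For $\gamma\in\pi$ and a reflection $r$ with mirror $H$, the element $\gamma r\gamma^{-1}r$ belongs to $\pi$ and fixes $\gamma H\cap H$. Since $\pi$ acts freely,
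\begin{equation}\label{par}
\gamma H=H\qquad\text{or}\qquad\gamma H\cap H=\emptyset .
\end{equation}
In the spherical case any two mirrors meet, so $\pi$ centralizes $\hat\W$. As $\G=\hat\W\pi$, the group $\Gamma$ then preserves each component of the Coxeter diagram. In the euclidean case there is only one component.

Apply Lemma \ref{irred} and Proposition \ref{wedge} with $\Lambda=\Gamma$. They show that $C$ is $\Gamma$-equivariantly a wedge of a manifold $P'$, with the components as blocks. By (W2), $P'$ is diffeomorphic to a stratum of $C$, hence to a simplex. The finite group $\Gamma$ preserves each face of $P'$. It therefore fixes a vertex with trivial differential, and so acts trivially on $P'$. Consequently $C$ is equivariantly the standard simplex, with $\Gamma$ permuting the barycentric coordinates. These permutations are diagram automorphisms, so they are realized by isometries of the model. By Lemma \ref{lift}, we may assume that all of $\G$ acts isometrically on $\Sph^n$ or $\R^n$.

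On $\Sph^n$, an element $\gamma\in\pi$ preserves each root line by \eqref{par}, and these lines span $\R^{n+1}$. If $\gamma\ne1$ it has no fixed vector, so $\gamma=-1$. Thus $M$ is $\Sph^n$ or $\mathbb{RP}^n$.

On $\R^n$, the linear part of $\gamma$ preserves each root line by \eqref{par}. By irreducibility it is $\pm1$, and $-1$ would give a fixed point. So $\pi$ consists of translations. Their span is invariant under the linear parts of $\hat\W$, hence is $0$ or $\R^n$. Thus $M$ is $\R^n$ or a flat torus.
\end{proof}

\begin{proof}[Proof of Corollary \ref{D}]
Under \eqref{star} we have $\W=\hat\W/N$, where $N=\hat\W\cap\pi_1(M)$ acts freely on the product in Theorem \ref{B}. Since $\hat\W_\Theta$ has a fixed point, $N$ acts freely on $\R^k\times\prod\Sph^{k_i}$. Replace $\Theta(P)$ by the product of the unit spheres in $V_a\oplus\R$. The quotient by $N$ is a non-negatively curved manifold on which $\W$ is a co-compact reflection group. The converse follows by scaling.

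If $\sec M\ge0$, scaling brings any finite set of faces of $C$ arbitrarily close to a given point. By Lemma \ref{count} there are at most $2n$ faces, and by the proof of Theorem \ref{C} their cosine matrix is positive semidefinite.
\end{proof}

\begin{thebibliography}{AKLM}

\bibitem[AKLM]{AKLM} D. Alekseevsky, A. Kriegl, M. Losik and P. W. Michor, \emph{Reflection groups on Riemannian manifolds}, Ann. Mat. Pura Appl. 186 (2007).

\bibitem[Da1]{Da1} M. W. Davis, \emph{Groups generated by reflections and aspherical manifolds not covered by Euclidean space}, Ann. of Math. 117 (1983).

\bibitem[Da2]{Da2} M. W. Davis, \emph{When are two Coxeter orbifolds diffeomorphic?}, arXiv:1306.6046.

\bibitem[FG]{FG} F. Fang and K. Grove, \emph{Reflection groups in non-negative curvature}, J. Differential Geom. 102 (2016); arXiv:1403.5019.

\bibitem[FGT]{FGT} F. Fang, K. Grove and G. Thorbergsson, \emph{Tits geometry and positive curvature}, Acta Math. 218 (2017).

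\bibitem[Fu]{Fu} T. Fujioka, \emph{Uniform boundedness on extremal subsets in Alexandrov spaces}, arXiv:1809.00603.

\bibitem[FY]{FY} K. Fukaya and T. Yamaguchi, \emph{The fundamental groups of almost nonnegatively curved manifolds}, Ann. of Math. 136 (1992).

\bibitem[GS]{GS} K. Grove and K. Shiohama, \emph{A generalized sphere theorem}, Ann. of Math. 106 (1977).

\bibitem[GWY]{GWY} K. Grove, B. Wilking and J. Yeager, \emph{Almost non-negative curvature and rational ellipticity in cohomogeneity two}, Ann. Inst. Fourier 69 (2019).

\bibitem[Hu]{Hu} J. E. Humphreys, \emph{Reflection groups and Coxeter groups}, Cambridge University Press, 1990.

\bibitem[KPT]{KPT} V. Kapovitch, A. Petrunin and W. Tuschmann, \emph{Nilpotency, almost nonnegative curvature, and the gradient flow on Alexandrov spaces}, Ann. of Math. 171 (2010).

\bibitem[Ka]{Ka} H. Karcher, \emph{Riemannian center of mass and mollifier smoothing}, Comm. Pure Appl. Math. 30 (1977).

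\bibitem[KW]{KW} V. Klee and D. W. Walkup, \emph{The $d$-step conjecture for polyhedra of dimension $d<6$}, Acta Math. 117 (1967).

\bibitem[KT]{KT} K. Kondo and M. Tanaka, \emph{Approximations of Lipschitz maps via immersions and differentiable exotic sphere theorems}, arXiv:1408.6036.

\bibitem[Mc]{Mc} C. T. McMullen, \emph{Coxeter groups, Salem numbers and the Hilbert metric}, Publ. Math. IH\'ES 95 (2002).

\bibitem[Wo]{Wo} A. W\"orner, \emph{A splitting theorem for nonnegatively curved Alexandrov spaces}, Geom. Topol. 16 (2012).

\end{thebibliography}

\end{document}
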